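\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\SW}{\mathcal{R}_{SW}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Selfish Multicast of Correlated Sources:\\
A Short Proof that Correlation Induces Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selfish terminals share the cost of multicasting several sources over a coded
network. Ramamoorthy, Roychowdhury and Singh showed that, for monomial edge
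costs, the \emph{Price of Anarchy} (POA) of this game is one when the sources
are independent, but can grow linearly with the number of terminals when they
are correlated. We give a short, self-contained proof of their theorem. Its
upper bounds follow from one inequality, obtained without Lagrangian duality.
Its lower bounds follow from one example, in which two copies of a source are
linked directly to the terminals. The example works for all exponents of the
norms in the model, where the original proof needs them to be large. A further
short computation gives the exact POA for edge costs of any fixed degree.
\end{abstract}

\section{Introduction}

A terminal that wants to recover several correlated sources has two decisions
to make: how many bits to request from each source, and how to route them. If
the sources are independent, the first decision is forced. If they are
correlated, the terminal can trade the cost of a source against the cost of the
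edges that lead from it, and a selfish terminal may make this trade at the
wrong exchange rate. Ramamoorthy, Roychowdhury and Singh \cite{RRS} modeled
this situation as a game and proved that correlation does create inefficiency.
In this work we simplify their proof.

\subsection{Our Results}

The main result of \cite{RRS} is its Corollary 19, ``Correlation Induces
Anarchy'' (we use the numbering of the arXiv version). We reprove it, together
with the characterization of optima on which it rests.

\begin{itemize}
\item[i)] \textit{Optimality without multipliers.} The four local conditions of
\cite{RRS} imply global optimality, because they force every upper level set of
a terminal's price vector to be a tight Slepian-Wolf constraint
(Lemma~\ref{lem:level} and Theorem~\ref{thm:four}).

\item[ii)] \textit{One inequality and one example.} With $N$ terminals and edge
costs of degree $k$, an equilibrium minimizes
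$\frac1k(\text{edge cost})+\frac1N(\text{source cost})$
(Theorem~\ref{thm:pot}). This gives all the upper bounds. For the lower bounds
we fix an equilibrium first and choose the costs to fit it, so no equilibrium or
optimum has to be computed (Theorem~\ref{thm:main}).

\item[iii)] \textit{The exact price of anarchy.} The same inequality and the
same network determine the POA for every $k$ and $N$
(Theorem~\ref{thm:exact}). The upper bound $\max\{N/k,k/N\}$ of \cite{RRS}
turns out to be exact for linear edge costs.
\end{itemize}

The proof of the main result consists of the four statements named in i) and
ii). It does without the Karush-Kuhn-Tucker system, the construction of dual
variables, the necessity of the four conditions, and the existence or
uniqueness of optima, all of which enter the proof in \cite{RRS}. It also
replaces the two networks analyzed there in the limit of large norm exponents
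by a single exact calculation.

\subsection{Background and Related Work}

The rate region for distributed lossless compression is due to Slepian and Wolf
\cite{SW}, and Ho et al.\ \cite{Ho} extended it to coded multicast. Bhadra et
al.\ \cite{BSG} studied selfish terminals without source correlations and
introduced the rule for sharing edge costs that is used below. The closest work
is \cite{RRS}, whose proof is the only earlier one we know. We take from it the
model, the four conditions, the use of minimal tight sets, and the observation
that equilibria are optimal for modified costs. That observation follows the
potential method of Beckmann, McGuire and Winsten \cite{BMW}.

Lemma~\ref{lem:level} and its proof are classical. The lemma is the exchange
criterion for a minimum-weight base that underlies the greedy algorithm of
Edmonds \cite{Edm}; see Fujishige \cite[Section 3.2]{Fuj}. We prove it in full.
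Its level sets are the sets on which the multipliers of \cite{RRS} are
supported. Polymatroid methods have also been applied to Wardrop equilibria
\cite{FGHPZ} and to Slepian-Wolf network flows \cite{BW}.

Our example adapts Pigou's two-link network (see \cite{Rou}), with a source cost
in the place of one link. The upper bound in Theorem~\ref{thm:exact} uses the
edge-by-edge method of \cite{Rou,CSS}. Its constants are familiar from routing
with altruistic or toll-sensitive users \cite{CK,MP}, where they correspond to
latencies of degree $k-1$ and sensitivity $(N-1)/(k-1)$. What we add is that
they are the exact values for the present game.

\section{The Model}

The model is that of \cite{RRS}. A finite directed graph $G$ with edge set $E$
has a set $S$ of sources and a disjoint set $T$ of $N\ge1$ terminals. The set
$\cP_{s,t}$ of paths from $s\in S$ to $t\in T$ is assumed nonempty, and
$\cP_t=\bigcup_s\cP_{s,t}$. Source $s$ observes a discrete random variable
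$X_s$, and $0<H(X_S)<\infty$. For $A\subseteq S$ and $r\in\mathbb{R}^S$ put
\[
g(A)=H(X_A\mid X_{S\setminus A}),\qquad r(A)=\sum_{s\in A}r_s .
\]
The Slepian-Wolf region is $\SW=\{r: r(A)\ge g(A)\text{ for all }A\subseteq S\}$.
A set $A$ is \emph{tight} for $r$ if $r(A)=g(A)$.

\subsection{Min-Cost Multicast}

A \emph{flow-rate} $(f,R)$ consists of path flows $f_P\ge0$ and rates
$R_{s,t}\ge0$. It is \emph{feasible} if, for all $s$ and $t$,
\[
\sum_{P\in\cP_{s,t}}f_P\ge R_{s,t}
\qquad\text{and}\qquad
\bR_t:=(R_{s,t})_{s\in S}\in\SW .
\]
Let $x_{e,t}=\sum_{P\in\cP_t:\,e\in P}f_P$, $\bx_e=(x_{e,t})_{t\in T}$ and
$\brho_s=(R_{s,t})_{t\in T}$. Fix $1<m,n<\infty$. The loads of edges and sources
are $z_e=\|\bx_e\|_n$ and $y_s=\|\brho_s\|_m$, and the \emph{social cost} is
\[
C(f,R)=C_E(f)+C_S(R),\qquad C_E(f)=\sum_{e\in E}c_e(z_e),\qquad
C_S(R)=\sum_{s\in S}d_s(y_s).
\]
The functions $c_e$ and $d_s$ are nonnegative, nondecreasing, convex and
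differentiable on $[0,\infty)$. As in \cite{RRS}, $c_e(u)/u$ is assumed to have
an antiderivative $\Gamma_e$ with the same properties.

\subsection{The Game and Its Equilibria}

Terminal $t$ pays the fraction $\Psi_{e,t}=(x_{e,t}/z_e)^n$ of the cost of edge
$e$ and the fraction $\Phi_{s,t}=1/N$ of the cost of source $s$. Its
\emph{price} for a path $P\in\cP_t$ is $\sum_{e\in P}c_e(z_e)\Psi_{e,t}/x_{e,t}$.
Its price for source $s$ is the derivative of its payment
$d_s(y_s)\Phi_{s,t}$ in $R_{s,t}$. These prices equal
\begin{equation}\label{eq:prices}
p_P=\sum_{e\in P}\Gamma_e'(z_e)\Big(\frac{x_{e,t}}{z_e}\Big)^{n-1},
\qquad
q_{s,t}=\frac1N\,d_s'(y_s)\Big(\frac{R_{s,t}}{y_s}\Big)^{m-1}.
\end{equation}
The vector $((x_{e,t}/z_e)^{n-1})_{t\in T}$ is the gradient of the norm at
$\bx_e$. When $z_e=0$ we allow any nonnegative subgradient of the norm in its
place, and likewise when $y_s=0$. This includes every limit of gradients, and so
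covers the evaluation of unused edges in \cite{RRS}. The choice matters only if
$\Gamma_e'(0)$ or $d_s'(0)$ is positive. The equilibria in our examples have no
zero loads.

\begin{defn}\label{def:four}
\textbf{(Wardrop flow-rate)} A feasible flow-rate satisfies the \emph{four
conditions} for a price vector $(p,q)$ if the following hold for every $t\in T$.
\begin{enumerate}
\item[(1)] $\sum_{P\in\cP_{s,t}}f_P=R_{s,t}$ for all $s\in S$.
\item[(2)] $\sum_{s\in S}R_{s,t}=H(X_S)$.
\item[(3)] $p_P\le p_Q$ whenever $P,Q\in\cP_{s,t}$ and $f_P>0$.
\item[(4)] $p_P+q_{i,t}\le p_Q+q_{j,t}$ whenever $P\in\cP_{i,t}$,
$Q\in\cP_{j,t}$, $f_P>0$, and $j$ lies in every set that contains $i$ and is
tight for $\bR_t$.
\end{enumerate}
It is a \emph{Wardrop flow-rate} if it satisfies them for the prices
\eqref{eq:prices}.
\end{defn}

\begin{defn}
\textbf{(Price of Anarchy)} Fix $N$, $m$ and $n$. Given classes
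$\cG,\cC,\cD,\cM$ of graphs, edge costs, source costs and Slepian-Wolf regions,
$\rho(\cG,\cC,\cD,\cM)$ is the supremum of $C(f,R)/\min C$ over all instances
drawn from these classes and all their Wardrop flow-rates $(f,R)$.
\end{defn}

We write $\cG_{all}$ for the class of all graphs as above, and $\cG_{dsw}$ for
the complete bipartite graphs from $S$ to $T$. For $k,\ell\ge1$, the class
$\cC_k$ consists of the costs $c_e(x)=a_ex^k$ with $a_e>0$, and $\cD_\ell$ of
the costs $d_s(y)=b_sy^\ell$ with $b_s>0$. Further,
$\cC_{mon}=\bigcup_{k\ge1}\cC_k$, and $\cD_{convex}$ contains all admissible
source costs. The regions of independent sources form $\cM_{ind}$, and the
remaining regions form $\cM_c$.

\section{A Property of the Slepian-Wolf Polytope}

Let $r\in\SW$. The slack
$\sigma(A)=r(A)-g(A)=r(A)+H(X_{S\setminus A})-H(X_S)$ is nonnegative. It is
submodular because entropy is. Hence
\begin{equation}\label{eq:lattice}
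0\le\sigma(A\cup B)+\sigma(A\cap B)\le\sigma(A)+\sigma(B),
\end{equation}
so unions and intersections of tight sets are tight. The empty set is always
tight.

\begin{lemma}\label{lem:level}
Suppose that $S$ is tight for $r\in\SW$, and let $A_i$ be the intersection of
the tight sets containing $i$. If $w\ge0$ satisfies $w_j\ge w_i$ whenever
$j\in A_i$, then $w\cdot r\le w\cdot r^*$ for every $r^*\in\SW$.
\end{lemma}

\begin{proof}
The level set $U_\theta=\{i:w_i>\theta\}$ is the union of the tight sets $A_i$
with $i\in U_\theta$, so it is tight. Therefore
\[
w\cdot r=\int_0^\infty r(U_\theta)\,d\theta
=\int_0^\infty g(U_\theta)\,d\theta
\le\int_0^\infty r^*(U_\theta)\,d\theta=w\cdot r^*. \qedhere
\]
\end{proof}

\section{Characterizing Optimal Flows and Rates}

In this section $F$ is any convex function of the flow-rate. Minimizers are
taken over feasible flow-rates.

\begin{theo}\label{thm:four}
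If a feasible flow-rate $(f,R)$ satisfies the four conditions for a subgradient
$(p,q)\ge0$ of $F$ at $(f,R)$, then it minimizes $F$.
\end{theo}

\begin{proof}
Fix $t$, and let $w_s=q_{s,t}+\min_{P\in\cP_{s,t}}p_P$ be the least price of a
bit from $s$. We check the hypotheses of Lemma~\ref{lem:level} for $r=\bR_t$.
The set $S$ is tight by condition (2). Let $j\in A_i$. If $R_{i,t}=0$, then
$\{i\}$ is tight, so $j=i$. Otherwise some path in $\cP_{i,t}$ carries flow, and
condition (4), with $Q$ a cheapest path in $\cP_{j,t}$, gives $w_i\le w_j$.

For any feasible $(f^*,R^*)$ we now have
\[
\sum_{P\in\cP_t}p_Pf_P+\sum_s q_{s,t}R_{s,t}
\;=\;w\cdot\bR_t\;\le\;w\cdot\bR_t^*
\;\le\;\sum_{P\in\cP_t}p_Pf^*_P+\sum_s q_{s,t}R^*_{s,t}.
\]
The three steps use conditions (1) and (3), the lemma, and feasibility,
respectively. Summing over $t$ gives
$F(f^*,R^*)-F(f,R)\ge p\cdot(f^*-f)+q\cdot(R^*-R)\ge0$.
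\end{proof}

The converse is not needed for the main result. We include it because, for
$F=C$, it completes the characterization in \cite[Theorem 11]{RRS}, including
the case of loads other than norms.

\begin{prop}
Let $F$ also be differentiable and nondecreasing. Then some minimizer satisfies
the four conditions for $(p,q)=\nabla F$. Every minimizer does so if $F$ is
strictly convex or strictly increasing in each variable. (The cost $C$ is
strictly increasing when all $c_e$ and $d_s$ are strictly convex.)
\end{prop}

\begin{proof}
Truncating all variables at $H(X_S)$ preserves feasibility and does not increase
$F$, so minimizers exist by compactness. Take any minimizer, and let $P,Q,i,j$
be as in condition (4). Move a small amount of flow from $P$ to $Q$, and the
same amount of rate from $i$ to $j$. This is feasible, since no tight set
contains $i$ without $j$. The derivative of $F$ in this direction is thus
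nonnegative, which is condition (4). The case $i=j$ is condition (3).

If condition (1) fails, some flow can be lowered. If condition (2) fails, then
by \eqref{eq:lattice} some source lies in no tight set, and its rate can be
lowered. Neither is possible at a minimizer with the least sum of variables.
If $F$ is strictly convex, this is the only minimizer. If $F$ is strictly
increasing, neither is possible at any minimizer.
\end{proof}

\section{Wardrop Flow-Rates and the Price of Anarchy}

\begin{theo}\label{thm:pot}
Every Wardrop flow-rate $(f,R)$ minimizes
$V=\sum_e\Gamma_e(z_e)+\frac1N\sum_s d_s(y_s)$. In particular, if $c\in\cC_k$,
then for every feasible $(f^*,R^*)$,
\begin{equation}\label{eq:key}
\frac{C_E(f)}{k}+\frac{C_S(R)}{N}\;\le\;\frac{C_E(f^*)}{k}+\frac{C_S(R^*)}{N}.
\end{equation}
\end{theo}

\begin{proof}
If $\varphi$ is convex, nondecreasing and differentiable, and $\xi$ is a
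subgradient of a norm at $x$, then
\[
\varphi(\|x^*\|)-\varphi(\|x\|)\ge\varphi'(\|x\|)\,(\|x^*\|-\|x\|)
\ge\varphi'(\|x\|)\;\xi\cdot(x^*-x).
\]
Applied to each term of $V$, this shows that the prices \eqref{eq:prices} form a
subgradient of $V$. Now use Theorem~\ref{thm:four}. For $c\in\cC_k$ we may take
$\Gamma_e=c_e/k$.
\end{proof}

We can now prove the main result. Since $\cG_{dsw}\subseteq\cG_{all}$, parts
(a)--(d) below contain all of \cite[Corollary 19]{RRS}, with no requirement that
$m$ or $n$ be large. Part (e) is \cite[Theorem 20]{RRS}.

\begin{theo}\label{thm:main}
\textbf{(Correlation Induces Anarchy)} For all $N\ge1$ and $1<m,n<\infty$:
\begin{enumerate}
\item[(a)] $\rho(\cG_{all},\cC_{mon},\cD_{convex},\cM_{ind})=1$.
\item[(b)] $\rho(\cG_{all},\cC_N,\cD_{convex},\cM_c)=1$.
\item[(c)] $\rho(\cG_{dsw},\cC_1,\cD_2,\cM_c)>\frac{1+N}{5}$.
\item[(d)] $\rho(\cG_{dsw},\cC_k,\cD_\ell,\cM_c)>1$ for all $k,\ell\ge1$ with
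$k\ne N$.
\item[(e)] $\rho(\cG_{all},\cC_k,\cD_{convex},\cM_c)\le\max\{N/k,\,k/N\}$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Upper bounds.} Let $(f,R)$ be a Wardrop flow-rate and let $(f^*,R^*)$ be
feasible. By \eqref{eq:key},
\[
\min\{\tfrac1k,\tfrac1N\}\,C(f,R)\le\max\{\tfrac1k,\tfrac1N\}\,C(f^*,R^*),
\]
which gives (e) and (b). For independent sources, every feasible rate from $s$
is at least $H(X_s)$, so condition (2) forces $R_{s,t}=H(X_s)\le R^*_{s,t}$.
Hence $C_S(R)\le C_S(R^*)$, and $(f^*,R)$ is feasible. Applying \eqref{eq:key}
to $(f^*,R)$ gives $C_E(f)\le C_E(f^*)$, which proves (a).

\emph{Lower bounds.} Take two sources $X_1=X_2$ of entropy $h>0$, each joined by
an edge to every terminal. Give the edges leaving source $s$ the cost
$\alpha_sx^k/N$, and let $d_s(y)=\beta_s(y/N^{1/m})^\ell$. For $r_1,r_2\ge0$
with $r_1+r_2=h$, let every terminal request rate $r_s$ and flow $r_s$ from
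source $s$. This is feasible, since $g(\{1\})=g(\{2\})=0$. Each edge serves one
terminal, so the edges leaving $s$ have load $r_s$, while $y_s=N^{1/m}r_s$. The
social cost is therefore
\[
C(r_1,r_2)=\alpha_1r_1^k+\beta_1r_1^\ell+\alpha_2r_2^k+\beta_2r_2^\ell .
\]
Conditions (1)--(3) hold by construction. If $r_s>0$, the prices
\eqref{eq:prices} of a bit from $s$ are $p=\alpha_sr_s^{k-1}/N$ and
$q=\ell\beta_sr_s^{\ell-1}/N^2$. So a pair $r_1,r_2>0$ gives a Wardrop flow-rate
whenever
\begin{equation}\label{eq:balance}
\alpha_1r_1^{k-1}+\frac{\ell}{N}\beta_1r_1^{\ell-1}
=\alpha_2r_2^{k-1}+\frac{\ell}{N}\beta_2r_2^{\ell-1}.
\end{equation}
Choose $h=2$, $\eps=1/6$ and
\begin{equation}\label{eq:coef}
\alpha_1=\eps,\qquad \beta_1=N+\eps,\qquad \alpha_2=\ell+\eps,\qquad
\beta_2=\eps .
\end{equation}
Then $(1,1)$ satisfies \eqref{eq:balance}. The derivative of $C(1+\tau,1-\tau)$
at $\tau=0$ is
\[
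k(\alpha_1-\alpha_2)+\ell(\beta_1-\beta_2)=\ell(N-k),
\]
so $(1,1)$ is not optimal when $k\ne N$. This proves (d). For $k=1$ and
$\ell=2$ we have $C(1,1)=N+\frac83$ and $C(0,2)=5$, which proves (c).

Finally, the suprema in (a) and (b) are over nonempty sets. For (b) use this
example with $k=N$, and for (a) use one source joined directly to the terminals.
\end{proof}

The second sharing rule considered in \cite[Lemma 21 and Theorem 22]{RRS},
$\Phi_{s,t}=(R_{s,t}/y_s)^m$, needs no new argument. For independent sources all
singletons are tight, so condition (4) reduces to condition (3), and (a) holds
for any $\Phi$. In the example, this rule changes the source price to
$q=L\beta_sr_s^{\ell-1}/N^2$, where $L=\ell+m(N-1)$. With $\alpha_2=L+\eps$, the
point $(1,1)$ is again a Wardrop flow-rate, and the derivative above becomes
$\ell N-kL$. For $k=\ell=2$ this is negative, so the POA exceeds one.

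We return to $\Phi_{s,t}=1/N$ and sharpen part (e). For $k\ne N$ define
\[
\gamma=\sup_{u>0}\frac{1+N(u-1)}{u^k}\quad\text{if }k<N,
\qquad
\frac1\gamma=\min_{u\ge0}\big(u^k+N(1-u)\big)\quad\text{if }k>N .
\]
For $1<k<N$ the supremum is attained at $u=\frac{k(N-1)}{N(k-1)}>1$, and for
$k=1<N$ it is approached as $u\to\infty$. For $k>N$ the minimum is attained at
$u=(N/k)^{1/(k-1)}<1$. Thus $\gamma>1$ and, with the convention $0^0=1$,
\[
\gamma=
\begin{cases}
\big(\frac Nk\big)^k\big(\frac{k-1}{N-1}\big)^{k-1} & \text{if }k<N,\\[6pt]
\Big[N-(k-1)\big(\frac Nk\big)^{k/(k-1)}\Big]^{-1} & \text{if }k>N.
\end{cases}
\]

\begin{theo}\label{thm:exact}
For $k\ne N$,
\[
\rho(\cG_{all},\cC_k,\cD_{convex},\cM_c)=\rho(\cG_{dsw},\cC_k,\cD_1,\cM_c)=\gamma .
\]
In particular, the POA for linear edge costs is exactly $N$.
\end{theo}

\begin{proof}
Let $(f,R)$ be a Wardrop flow-rate, and move a fraction $\tau$ of the way to a
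feasible $(f^*,R^*)$. By convexity, the new edge loads are at most
$z_e+\tau(z_e^*-z_e)$, and the new source cost is at most
$C_S(R)+\tau(C_S(R^*)-C_S(R))$. Apply \eqref{eq:key} to the new point, divide by
$\tau$ and let $\tau\to0$ to get
\[
C_S(R)-C_S(R^*)\le\sum_e a_e\Delta_e,
\qquad\text{where }\Delta_e=Nz_e^{k-1}(z_e^*-z_e).
\]
We use the definition of $\gamma$ with $u=z_e^*/z_e$, extended by continuity to
zero loads. If $k<N$, it gives $z_e^k+\Delta_e\le\gamma(z_e^*)^k$, and so
\[
C(f,R)\le\gamma\,C_E(f^*)+C_S(R^*)\le\gamma\,C(f^*,R^*).
\]
If $k>N$, it gives $(z_e^*)^k-\Delta_e\ge z_e^k/\gamma$, and so
\[
C(f^*,R^*)\ge C_E(f)/\gamma+C_S(R)\ge C(f,R)/\gamma .
\]

For the lower bound, use the network above with $\ell=1$, any $h>1$ and any
$\eps>0$. Keep the coefficients \eqref{eq:coef}, except that
$\alpha_1=\eps(h-1)^{1-k}$. Then $(h-1,1)$ satisfies \eqref{eq:balance}. As
$\eps\to0$, the cost $C(r_1,r_2)$ tends to $Nr_1+r_2^k$. Comparison with
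$(h-u,u)$ shows that the POA is at least
\[
\frac{N(h-1)+1}{N(h-u)+u^k}\qquad\text{for all }0\le u\le h .
\]
If $k<N$, take $u=h$ and the supremum over $h>1$. If $k>N$, take
$u=(N/k)^{1/(k-1)}$ and let $h\to1$. In both cases we obtain $\gamma$.
\end{proof}

\section{Future Directions}

Two questions raised in \cite{RRS} can now be posed more narrowly.

\paragraph*{The Amount of Correlation:}
Identical sources realize the worst case, and independent sources cause no loss.
It would be useful to interpolate between $1$ and $\gamma$ in terms of a
quantity such as $I(X_1;X_2)/H(X_1,X_2)$.

\paragraph*{Other Sharing Rules:}
By \eqref{eq:key}, the loss comes entirely from the mismatch between the weights
$1/k$ and $1/N$. Which natural rules for sharing the source costs remove this
mismatch for all convex source costs at once?

\end{document}
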